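# Harnack inequalities without a chain rule, and a Cameron–Martin theorem for stable measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Markov semigroup with a pathwise Lipschitz coupling. We show that the estimate $\|\nabla P_tf\|_\infty\lesssim t^{-1/\alpha}\|f\|_\infty$ implies Wang's log-Harnack inequality if $\alpha\ge1$, and his power Harnack inequality if $\alpha>1$. Both thresholds are sharp. This yields dimension-free Harnack and shift Harnack inequalities for nonlinear equations with additive Lévy noise, with no subordination, symmetry or density assumption. We also extend the Cameron–Martin theorem to every $\alpha$-stable measure with $\alpha\ge1$: shifts in a Hilbert space are equivalent, and all other shifts are singular. This dichotomy fails for $\alpha<1$, even for symmetric measures.

## 1. Introduction

### 1.1 Previous results

Wang's power and log-Harnack inequalities have the form
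$$(P_tf(y))^p\le e^{\Psi}P_tf^p(x),\qquad P_t\log f(y)\le\log P_tf(x)+\Psi ;$$
the first was introduced in [16]. The shift Harnack inequalities of [18] compare the laws of $X_t$ and $X_t+h$ in the same way. For diffusions, the proofs use the chain rule or a Girsanov change of drift. Pure jump noise allows neither, and dimension-free results for it have relied on a hidden Brownian motion.

- Gordina, Röckner and Wang [10] transferred Harnack inequalities through subordination. Deng and Schilling [7] did so for shift Harnack inequalities, and noted that shift log-Harnack inequalities for equations with jumps had not been studied.
- F.-Y. Wang and J. Wang [20] treated nonlinear equations whose noise contains a subordinate Brownian motion. See [19] for the shift power inequality in that setting.
- L. Wang and Zhang [22] treated cylindrical stable noise in $\mathbb R^d$, with constants that depend on $d$.
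- Without Gaussian structure, there are results for linear equations in $\mathbb R^d$ that use a density of the Lévy measure or heat kernel bounds [17, 21]. There is also a recent log-Harnack inequality for reversible chains on graphs [8].
- For semilinear equations with infinite-dimensional cylindrical stable noise, Priola and Zabczyk [14] proved an $L^\infty$ gradient estimate.

Behind the shift Harnack inequality lies an older question: which translates of a stable measure are equivalent to it, and are all others singular? This question and the general equivalence–singularity dichotomy were studied in [24, 6, 23, 11, 12], with answers for special classes such as product, sub-Gaussian and invertible processes. The best general result I know is Bogachev's [5]. If a stable measure is *continuous* in a direction, then it is smooth in that direction, and for $\alpha\ge1$ it is analytic and hence quasi-invariant.

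### 1.2 Notation

Let $0<\alpha\le2$ and $\gamma=1/\alpha$. Constants $C_\alpha$ depend only on $\alpha$, and $p,q$ are conjugate exponents. Test functions are bounded and measurable. For probability measures, write $\|\mu-\nu\|=\sup_{0\le f\le1}|\mu f-\nu f|$.

Let $R_q(\nu|\mu)=\frac1{q-1}\log\int(d\nu/d\mu)^q\,d\mu$ be the Rényi divergence, and let $R_1$ be the relative entropy. For $f>0$, Hölder's and Young's inequalities give
$$(\nu f)^p\le e^{R_q(\nu|\mu)}\mu(f^p),\qquad \nu(\log f)\le\log\mu f+R_1(\nu|\mu).\tag{1}$$

For $0<v\le1$ put
$$I(v)=v\log^\gamma(e/v),\qquad \Phi(v)=\int_v^1\frac{ds}{I(s)},$$
and set $I(0)=0$. Define
$$D_\alpha(\mu,\nu)=\sup\{|\Phi(\mu f)-\Phi(\nu f)|:\ 0<\inf f,\ f\le1\}.$$
Then $D_\alpha$ is symmetric and satisfies the triangle inequality. For $\alpha\ge1$, the function $I$ is increasing and concave, because $I'(v)=w^\gamma-\gamma w^{\gamma-1}$ with $w=\log(e/v)\ge1$.

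**Proposition 1.** *Let $\alpha\ge1$ and $D_\alpha(\mu,\nu)\le r<\infty$. Then $\mu\sim\nu$ and $R_q(\nu|\mu)\le\Psi_q(r)$, where*
$$\Psi_q(r)=C_\alpha\Big(qr^2+q^{\frac1{\alpha-1}}r^{\frac\alpha{\alpha-1}}\Big)\quad(\alpha>1,\ q\ge1),\qquad \Psi_1(r)=Cr^2e^r\quad(\alpha=q=1).$$

### 1.3 The general theorem

Let $E$ be a measurable space with a metric $d$ that may take the value $\infty$. Assume that points at finite distance are joined by a geodesic. Write
$$|\nabla g|(x)=\limsup_{y\to x}\frac{|g(y)-g(x)|}{d(x,y)}.$$
For a semigroup $(P_t)$ of Markov kernels, consider the following conditions, where $K\ge0$, $M,T>0$ and $d(x,y)<\infty$.

**(C)** There is a coupling $(X,Y)$ of $P_t(x,\cdot)$ and $P_t(y,\cdot)$ with $d(X,Y)\le e^{Kt}d(x,y)$ almost surely.

**(G)** $\|P_t(x,\cdot)-P_t(y,\cdot)\|\le Mt^{-1/\alpha}d(x,y)$ for $0<t\le T$.

**Theorem A.** *Assume (C) and (G). For $t>0$ put*
$$\Lambda_t=e^{2+K(t\wedge T)/2}M(t\wedge T)^{-1/\alpha},\qquad r=\Lambda_t\,d(x,y).$$

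1. *For $0\le f\le1$, $|\nabla P_tf|\le\Lambda_tI(P_tf)$. Moreover $D_\alpha(P_t(x,\cdot),P_t(y,\cdot))\le r$.*
2. *For $1<p<\infty$, $|\nabla P_tf|\le C_\alpha q^{1/\alpha}\Lambda_t(P_t|f|^p)^{1/p}$.*
3. *If $\alpha\ge1$ and $f>0$, then $P_t\log f(y)\le\log P_tf(x)+\Psi_1(r)$.*
4. *If $\alpha>1$, $p>1$ and $f\ge0$, then $(P_tf(y))^p\le e^{\Psi_q(r)}P_tf^p(x)$.*

Conversely, part 3 implies (G) up to a constant, by Pinsker's inequality and subdivision of a geodesic. So, under (C), the Harnack inequalities are equivalent to the $L^\infty$ gradient estimate. For $\alpha>1$, the powers of $t$ and $d(x,y)$ are those obtained by subordination in [7, 10, 20].

### 1.4 Equations with additive Lévy noise

Consider
$$dX_t=(AX_t+F(X_t))\,dt+dZ_t\tag{2}$$
in either of two settings.

**(I) Monotone equations in $\mathbb R^d$, with $0<\alpha<2$.** Here $A=0$, and $F$ is continuous with $\langle F(x)-F(y),x-y\rangle\le K|x-y|^2$. The process $Z$ is any Lévy process whose Lévy measure $\Pi$ satisfies
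$$\Pi(B)\ge\int_{S^{d-1}}\int_0^1 1_B(s\theta)\frac{ds}{s^{1+\alpha}}\,\sigma(d\theta),\qquad \int\langle\theta,v\rangle^2\sigma(d\theta)\ge\kappa|v|^2,$$
for a finite measure $\sigma$ and some $\kappa>0$. This includes every nondegenerate stable process, however singular or asymmetric, and its truncated and exponentially tempered versions. For cylindrical stable noise, $\kappa$ does not depend on $d$.

**(II) Semilinear equations in a separable Banach space, with $1<\alpha\le2$.** Here $A$ generates a $C_0$-semigroup with $\|S_t\|\le e^{\omega t}$, $\omega\ge0$, and $F$ is $L$-Lipschitz. Solutions are mild, and $Z$ may be cylindrical. We assume the following about $N_t=\int_0^tS_{t-s}\,dZ_s$.

- $N$ is progressively measurable, and $(N_{s+t}-S_tN_s)_{t\ge0}$ is a copy of $N$ independent of $\mathcal F_s$.
- The linear equation satisfies (G), that is, $\|\mathrm{Law}(N_t+S_th)-\mathrm{Law}(N_t)\|\le M_0t^{-1/\alpha}|h|$ for $t\le1$.
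- Either $F$ is bounded or $N$ has càdlàg paths.

**Theorem B.** *In both settings the semigroup of (2) satisfies (C) and (G), so Theorem A applies. In (I) one can take $M=C_\alpha\kappa^{-1/\alpha}$ and $T=1/\max(K,\kappa)$. In (II) one can take $K=\omega+L$, $M=8M_0$ and some $T>0$. If $\alpha>1$, the following also hold for all $t>0$.*

1. *(Change of drift.) Let $Y$ solve (2) with an additional progressively measurable drift $u_s$, where $|u_s|\le U$, and let $Y_0=X_0=x$. Then*
$$D_\alpha(\mathrm{Law}\,Y_t,\mathrm{Law}\,X_t)\le C_\alpha e^{Kt}\Lambda_t\,Ut.$$
2. *(Shift Harnack inequalities.) Let $F$ be $L$-Lipschitz, let $h\in\mathrm{Dom}(A)$, and put $r=C_\alpha e^{Kt}\Lambda_t\big((1+Lt)|h|+t|Ah|\big)$. For $f>0$ and $p>1$,*
$$P_t\log f\le\log P_t[f(\cdot+h)]+\Psi_1(r),\qquad (P_tf)^p\le e^{\Psi_q(r)}P_t[f^p(\cdot+h)].$$

For pure jump noise, the path laws in part 1 are typically singular. Nevertheless, the laws at time $t$ are equivalent, with densities in every $L^q$.

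**Example.** Take the stochastic heat equation of [14]. Here $Ae_n=-n^2e_n$ on $\ell^2$, $F$ is bounded and Lipschitz, and $Z$ has i.i.d. standard symmetric $\alpha$-stable coordinates, $1<\alpha<2$. The coordinates of $N_t$ are independent, with scales $s_n$ given by $s_n^\alpha=(1-e^{-\alpha n^2t})/(\alpha n^2)$. Hence $e^{-n^2t}/s_n\le t^{-1/\alpha}$. Since the one-dimensional stable density has finite Fisher information, (II) holds.

### 1.5 Stable measures

Let $\mu$ be the law of a random vector $X$ in a separable Fréchet space $E$, and let $\mu_h=\mathrm{Law}(X+h)$. The measure $\mu$ is *$\alpha$-stable* if, for independent copies $X_1,X_2$ and all $a,b>0$, the sum $aX_1+bX_2$ is distributed as $(a^\alpha+b^\alpha)^{1/\alpha}X$ plus a constant.

Let $\mathcal C$ be the class of functions $\varphi(l_1,\dots,l_k)$ with $\varphi\in C_b^\infty$ and $l_i\in E^*$. Let $H$ be the set of $h\in E$ for which some $\beta_h\in L^2(\mu)$ satisfies
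$$\int\partial_hf\,d\mu=-\int f\beta_h\,d\mu\qquad(f\in\mathcal C).$$
Put $\|h\|_H=\|\beta_h\|_{L^2(\mu)}$.

**Theorem C.** *Let $\mu$ be any $\alpha$-stable measure.*

1. *$H$ is a Hilbert space continuously embedded in $E$, and $\mu_h\perp\mu$ for every $h\notin H$. For $h\in H$ and $q\ge2$,*
$$\|\beta_h\|_{L^q(\mu)}\le C_\alpha q^{1/\alpha}\|h\|_H.$$
2. *If $\alpha\ge1$, then $\mu_h\sim\mu$ for every $h\in H$, and Proposition 1 applies to $\mu$ and $\mu_h$ with $r=e^2\|h\|_H$. In particular, every translate of $\mu$ is either equivalent or singular to $\mu$.*
3. *For every $\alpha<1$, some symmetric $\alpha$-stable measure has a translate that is neither equivalent nor singular to it.*
4. *For every $\alpha<2$, there are two symmetric $\alpha$-stable measures that are neither equivalent nor singular.*

Thus the Cameron–Martin dichotomy holds exactly for $\alpha\ge1$, and the Feldman–Hájek dichotomy holds only for $\alpha=2$.

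**Scope.** Multiplicative noise is not treated, since (C) generally fails for it. For $\alpha<1$, some special noises satisfy a log-Harnack inequality [20, 22], but Section 6 shows that our hypotheses cannot imply one.

## 2. The key lemma

**Lemma 2.** *Let $P$ be a Markov kernel on $(E,d)$, and let $G,\lambda>0$. Whenever $d(x,y)<\infty$, suppose that $\|P(x,\cdot)-P(y,\cdot)\|\le G\,d(x,y)$, and that these two measures have a coupling with $d(X,Y)\le\lambda d(x,y)$ almost surely. Then, for $0\le f\le1$ and $n\ge1$, the function $(P^nf)^{1/n}$ is Lipschitz with constant*
$$L_n=G\lambda^{(n-1)/2}(n!)^{-1/n}.$$

The constant is attained. Take $Pf(x)=\int_0^1f(x+s)\,ds$ and $f=1_{[n,\infty)}$. Then $G=\lambda=1$ and $P^nf(x)=x^n/n!$ on $[0,1]$.

For convolutions on $\mathbb R$, closely related bounds on moments of the score were proved in [3, 4] using the Brunn–Minkowski inequality. The following argument needs no linear structure.

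*Proof.* By approximation, assume $\inf f>0$. The case $n=1$ is a hypothesis. Suppose that $u=(P^kf)^{1/k}$ is $L_k$-Lipschitz, and let $g=P^{k+1}f=P(u^k)$.

For $a>0$, split $z^k=\varphi(z)+\psi(z)$, where
$$\varphi(z)=\int_0^zkw^{k-1}\Big(1-\frac wa\Big)_+dw,\qquad \psi(z)=\int_0^zkw^{k-1}\min\Big(1,\frac wa\Big)dw.$$
Then
$$0\le\varphi\le\frac{a^k}{k+1},\qquad 0\le\psi'(z)\le\frac{kz^k}a.$$
Apply the total variation bound to $\varphi(u)$ and the coupling to $\psi(u)$. With $\delta=d(x,y)$, this gives
$$|g(y)-g(x)|\le\delta\Big[\frac{Ga^k}{k+1}+\frac{k\lambda L_k}a\,\mathbb E\big(u(X)+\lambda L_k\delta\big)^k\Big].$$
Since $X$ has law $P(x,\cdot)$, letting $y\to x$ yields
$$|\nabla g|(x)\le\frac{Ga^k}{k+1}+\frac{k\lambda L_k}a\,g(x).$$
Choose $a^{k+1}=(k+1)\lambda L_kg(x)/G$. The right side then equals $Ga^k$, so
$$|\nabla g^{1/(k+1)}|(x)\le\Big(\frac{G\lambda^kL_k^k}{k+1}\Big)^{1/(k+1)}=L_{k+1}.$$
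The function $g$ is $G$-Lipschitz and bounded away from zero. We may therefore integrate this bound along geodesics, which completes the induction. ∎

## 3. Proofs of Proposition 1 and Theorem A

### Proof of Proposition 1

We may assume $r>0$. Test $D_\alpha$ on $\varepsilon+(1-\varepsilon)1_B$ and let $\varepsilon\to0$. Since $\Phi(0+)=\infty$, we obtain $\mu\sim\nu$. We also obtain $|\Phi(\mu(B))-\Phi(\nu(B))|\le r$ whenever $\mu(B)>0$.

Let $\rho=d\nu/d\mu$ and $u>0$. For a set $B$ of positive measure, write $w=\log(e/\mu(B))$. If $B=\{\log\rho>u\}$, then
$$r\ge\int_{\mu(B)}^{e^u\mu(B)}\frac{ds}{I(s)}\ge uw^{-\gamma}.$$
If $B=\{1-\rho>u\}$, then, since $I$ is increasing,
$$r\ge\int_{(1-u)\mu(B)}^{\mu(B)}\frac{ds}{I(s)}\ge uw^{-\gamma}.$$
In both cases $\mu(B)\le\exp(1-(u/r)^\alpha)$. Hence
$$W=r^{-1}\big((\log\rho)_++(1-\rho)_+\big)\quad\text{satisfies}\quad\mu(W>u)\le2e^{1-u^\alpha}.$$

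Let $q\ge2$ and $s=qr$. Taylor's formula and the inequality $\rho-1\le\rho\log\rho$ give
$$\rho^q-1-q(\rho-1)\le q^2(\rho-1)^2\max(\rho,1)^{q-2}\le s^2W^2e^{sW}.$$
Integrating,
$$\mu(\rho^q)\le1+s^2\mu(W^2e^{sW}).\tag{3}$$

Suppose $\alpha>1$. Young's inequality gives $sW\le W^\alpha/2+C_\alpha s^{\alpha/(\alpha-1)}$. So (3) implies
$$\log\mu(\rho^q)\le C_\alpha\big(s^2+s^{\alpha/(\alpha-1)}\big).$$
Dividing by $q-1\ge q/2$ proves the claim for $q\ge2$. For $1\le q<2$, use $R_q\le R_2$.

Suppose $\alpha=1$. If $r\le1/4$, then (3) gives $R_1\le R_2\le Cr^2$. For larger $r$, take $B=\{\log\rho>u\}$ and $w'=\log(e/\nu(B))$. Here $\Phi(v)=\log\log(e/v)$ and $\mu(B)\le e^{-u}\nu(B)$, so $r\ge\log(1+u/w')$. Thus $\nu(B)\le\exp(1-u/(e^r-1))$. Integrating in $u$ gives $R_1\le e(e^r-1)\le Cr^2e^r$. ∎

### Proof of Theorem A

**Part 1.** Since $P_tf=P_T(P_{t-T}f)$ for $t>T$, we may assume $t\le T$. Apply Lemma 2 to $P_{t/n}$ and use $n/(n!)^{1/n}\le e$. For every $n\ge1$,
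$$|\nabla P_tf|\le e^{1+Kt/2}M(n/t)^\gamma(P_tf)^{1-1/n}.\tag{4}$$
If $P_tf(x)=0$, take $n=2$. Otherwise take $n=\lfloor\log(e/P_tf(x))\rfloor$, for which $(P_tf(x))^{-1/n}\le e$. In both cases $|\nabla P_tf|(x)\le\Lambda_tI(P_tf(x))$.

If $\inf f>0$, integration along geodesics shows that $\Phi(P_tf)$ is $\Lambda_t$-Lipschitz. This is the bound on $D_\alpha$. It is an analogue of the isoperimetric Harnack inequality for diffusions in [2].

**Part 2.** By splitting $f$ into positive and negative parts, assume $f\ge0$. Let $m(s)=P_t(x,\{f>s\})$, and let $f^*$ be the decreasing rearrangement of $f$ with respect to $P_t(x,\cdot)$.

We have $P_tf=\int_0^{\|f\|_\infty}P_t1_{\{f>s\}}\,ds$, and the integrands are uniformly Lipschitz. Fatou's lemma and part 1 give
$$\frac{|\nabla P_tf|(x)}{\Lambda_t}\le\int_0^\infty I(m(s))\,ds\le\int_0^\infty\!\!\int_0^{m(s)}\log^\gamma\frac ev\,dv\,ds=\int_0^1f^*(v)\log^\gamma\frac ev\,dv.$$
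Now apply Hölder's inequality, together with $\int_0^1\log^{\gamma q}(e/v)\,dv\le e\,\Gamma(1+\gamma q)\le(C_\alpha q^\gamma)^q$.

**Parts 3 and 4** follow from part 1, Proposition 1 and (1). ∎

At a fixed time $t\le T$, this proof uses only that $P_t$ has, for each $n$, an $n$-th root satisfying Lemma 2 with $G=M(n/t)^\gamma$ and $\lambda=e^{Kt/n}$. We use this in Section 5.

## 4. Proof of Theorem B

In both settings, (2) is solved path by path after subtracting $Z$ or $N$, and the solutions form a Markov process. Using the same noise for two starting points and applying Gronwall's lemma gives (C). To obtain (G), we use the following reduction.

**Lemma 3.** *On a separable Banach space, assume (C). Suppose that all Lipschitz $g$ with $0\le g\le1$ satisfy*
$$\operatorname{Lip}(P_sg)\le2^{-1-\gamma}\operatorname{Lip}(g)+Bs^{-\gamma}\qquad(0<s\le T).\tag{5}$$
*Then (G) holds with $M=2^{1+\gamma}B$.*

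*Proof.* For such $g$, the quantity $m=\sup_{t\le T}t^\gamma\operatorname{Lip}(P_tg)$ is finite by (C). Applying (5) with $s=t/2$ to $P_{t/2}g$ gives $m\le m/2+2^\gamma B$. Lipschitz test functions determine the total variation distance, so (G) follows. ∎

### 4.1 Condition (G) in setting (I)

It suffices to prove (5) for smooth $F$ and $g\in C_b^1$. Indeed, mollification preserves the hypotheses on $F$ and $g$, and the solution with mollified drift $F_\varepsilon$ satisfies
$$|X_s^\varepsilon-X_s|\le e^{Ks}\int_0^s|F_\varepsilon-F|(X_\tau)\,d\tau\longrightarrow0.$$

Let $\chi(z)=2\sin^2(\pi z)$ on $[0,1]$. This is a probability density with $\chi\le2$ and $\int\chi'^2/\chi=4\pi^2$. Fix $0<\ell\le1$, write $|\sigma|$ for the mass of $\sigma$, and define
$$Q_\theta g(x)=\int_0^1g(x+\ell z\theta)\chi(z)\,dz,\qquad Q=\frac1{|\sigma|}\int Q_\theta\,\sigma(d\theta).$$
The lower bound on $\Pi$ lets us write $Z=Z'+Z''$ with independent summands, where $Z''$ is compound Poisson with jump kernel $Q$ and rate $|\sigma|\ell^{-\alpha}/2$.

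*One jump.* Put $V_\theta=Q_\theta g^2-(Q_\theta g)^2$. Integration by parts and the Cauchy–Schwarz inequality give $|\partial_\theta Q_\theta g|\le2\pi\ell^{-1}V_\theta^{1/2}$. Split a unit vector $v$ into its components along $\theta$ and orthogonal to $\theta$. With $c=\langle v,\theta\rangle$,
$$|\partial_vQ_\theta g|\le\frac{2\pi|c|}\ell V_\theta^{1/2}+\sqrt{1-c^2}\,(Q_\theta|\nabla g|^2)^{1/2}\le\Big(1-\frac{c^2}2\Big)^{1/2}\Big(Q_\theta|\nabla g|^2+\frac{8\pi^2}{\ell^2}V_\theta\Big)^{1/2}.$$
Average over $\theta$ and use Cauchy–Schwarz again. With $\eta=1-\kappa/(2|\sigma|)$,
$$|\nabla Qg|^2\le\eta\Big(Q|\nabla g|^2+\frac{8\pi^2}{\ell^2}\big(Qg^2-(Qg)^2\big)\Big).\tag{6}$$

*Iteration.* Condition on $Z'$ and on the jump times of $Z''$ in $[0,s]$, and let $n$ be the number of these jumps. The conditional transition kernel is a product of $n$ copies of $Q$ and of deterministic $C^1$ flow maps. A flow map over a time $\tau$ is $e^{K\tau}$-Lipschitz.

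Build this product backwards from time $s$, keeping track of a bound
$$|\nabla\Theta g|^2\le a+b\big(\Theta g^2-(\Theta g)^2\big),\qquad b\ge8\pi^2\ell^{-2},$$
for the partial product $\Theta$. The identity kernel satisfies it with $a=\operatorname{Lip}(g)^2$ and $b=8\pi^2\ell^{-2}$. By (6), passing from $\Theta$ to $Q\Theta$ replaces $(a,b)$ by $(\eta a,b)$. A flow map multiplies both constants by $e^{2K\tau}$.

The variance of $g$ is at most $1/4$, so the full product satisfies
$$|\nabla\Theta g|\le e^{Ks}\big(\eta^{n/2}\operatorname{Lip}(g)+\sqrt2\,\pi/\ell\big).$$
Since $\mathbb E\eta^n=\exp(-\kappa s\ell^{-\alpha}/4)$, averaging gives
$$\operatorname{Lip}(P_sg)\le e^{Ks}\Big(e^{-\kappa s\ell^{-\alpha}/8}\operatorname{Lip}(g)+\sqrt2\,\pi/\ell\Big).$$
Choose $c_\alpha\ge1$ with $e^{1-c_\alpha/8}\le2^{-1-\gamma}$. For $s\le1/\max(K,\kappa)$, take $\ell=(\kappa s/c_\alpha)^\gamma\le1$. This proves (5) with $B=C_\alpha\kappa^{-\gamma}$.

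### 4.2 Condition (G) in setting (II)

*Bounded drift.* This step is a discrete form of the usual Duhamel argument, as in [14]. We allow a time-dependent drift that is uniformly Lipschitz in space and bounded by $B$. Let $P_{s,t}$ be its transition operators.

Let $O_tg(x)=\mathbb Eg(S_tx+N_t)$. For $\tau,\delta\le1$,
$$\operatorname{Lip}(O_\tau g)\le2M_0\tau^{-\gamma}\|g\|_\infty,\qquad\|(P_{s,s+\delta}-O_\delta)g\|_\infty\le e^\omega B\delta\operatorname{Lip}(g).$$
Fix $t\le T\le1$ and a Lipschitz function $f$ with $0\le f\le1$. Then $m=\sup_{s<t}(t-s)^\gamma\operatorname{Lip}(P_{s,t}f)$ is finite. With $\delta=(t-s)/n$ and $s_k=s+k\delta$,
$$P_{s,t}f=O_{t-s}f+\sum_{k=0}^{n-1}O_{k\delta}(P_{s_k,s_{k+1}}-O_\delta)P_{s_{k+1},t}f.$$
The terms $k=0$ and $k=n-1$ tend to zero uniformly as $n\to\infty$. The Lipschitz constants of the other terms add up to at most
$$2M_0e^\omega Bm\sum_{k=1}^{n-2}\frac\delta{(k\delta)^\gamma((n-k-1)\delta)^\gamma}\le C_\alpha M_0e^\omega Bm\,(t-s)^{1-2\gamma},$$
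because $\gamma<1$. Hence $m\le M_0+C_\alpha M_0e^\omega BT^{1-\gamma}m$. For $T$ small, depending only on $\alpha,M_0,\omega,B$, we conclude that
$$\operatorname{Lip}(P_{0,t}f)\le2M_0t^{-\gamma}\qquad(t\le T).\tag{7}$$
This proves (G) for bounded $F$.

*Unbounded drift.* Now $N^*=\sup_{s\le1}|N_s|$ is finite. Fix $x$, and let $z_s$ solve (2) without noise, starting from $x$. The process $\xi_s^h=X_s^{x+h}-z_s$ starts from $h$ and has drift $F_s(y)=F(z_s+y)-F(z_s)$. For $|h|\le1$, Gronwall's lemma gives $\sup_{s\le1}|\xi_s^h|\le e^K(1+N^*)$.

Let $\pi_R$ be the radial retraction onto the ball of radius $R$. The drift $F_s\circ\pi_R$ is $2L$-Lipschitz and bounded by $LR$. Its solution from $h$ coincides with $\xi^h$ on the event $\Omega_R=\{e^K(1+N^*)\le R\}$.

Let $g$ be Lipschitz with $0\le g\le1$. Apply (7) to the truncated equation and the function $g(z_s+\cdot)$. On $\Omega_R^c$, use the pathwise Lipschitz bounds for both equations. This gives
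$$|P_sg(x+h)-P_sg(x)|\le\Big(2M_0s^{-\gamma}+2e^{\omega+2L}\,\mathbb P(\Omega_R^c)\operatorname{Lip}(g)\Big)|h|.$$
Choose $R$ with $2e^{\omega+2L}\mathbb P(\Omega_R^c)\le1/4$, and then choose $T$ as in (7). Neither choice depends on $x$. So (5) holds with $B=2M_0$, and Lemma 3 applies.

### 4.3 Change of drift and shift Harnack inequalities

The idea is to let the remaining noise absorb the drift accumulated on each dyadic time interval. Related devices appear in [1, 9].

Put $t_0=0$ and $t_k=t-2^{-k}(t\wedge T)$ for $k\ge1$. Let $Y^k$ be the solution with additional drift $u1_{[0,t_k]}$. Then $Y^0=X$ and $Y_t^k\to Y_t$. By Gronwall's lemma, $\xi=Y^k_{t_{k+1}}$ and $\xi'=Y^{k+1}_{t_{k+1}}$ satisfy
$$|\xi-\xi'|\le\varepsilon_k:=2^{-k}e^{Kt}Ut.$$

Let $f$ be continuous with $0<\inf f$ and $f\le1$. Define
$$v(s)=\mathbb E\,P_{t-t_{k+1}}f\big(\xi+s(\xi'-\xi)\big),\qquad0\le s\le1.$$
The Markov property gives $v(0)=\mathbb Ef(Y_t^k)$ and $v(1)=\mathbb Ef(Y_t^{k+1})$. The function $v$ is Lipschitz. Theorem A(1), Fatou's lemma and the concavity of $I$ give, almost everywhere,
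$$|v'|\le\varepsilon_k\Lambda_{t-t_{k+1}}I(v)\le\varepsilon_k2^{(k+1)\gamma}\Lambda_tI(v).$$
Thus $|\Phi(v(1))-\Phi(v(0))|\le\varepsilon_k2^{(k+1)\gamma}\Lambda_t$. Since $\gamma<1$, we can sum over $k$:
$$|\Phi(\mathbb Ef(Y_t))-\Phi(\mathbb Ef(X_t))|\le C_\alpha e^{Kt}\Lambda_tUt.$$
Approximation in $L^1(\mathrm{Law}\,X_t+\mathrm{Law}\,Y_t)$ extends this to measurable $f$. This proves part 1.

For part 2, take $Y_s=X_s+(s/t)h$. It solves (2) with the additional drift
$$u_s=\frac ht-\frac stAh+F(X_s)-F(Y_s),$$
and $t|u_s|\le(1+Lt)|h|+t|Ah|$ for $s\le t$. Since $Y_t=X_t+h$, the claim follows from part 1, Proposition 1 and (1). ∎

## 5. Proof of Theorem C

Put
$$v(h)=\|\mu_h-\mu\|,\qquad|h|_*=\sup_{s>0}\frac{v(sh)}s\in[0,\infty].$$
The function $v$ is even, subadditive and lower semicontinuous. Hence $|\cdot|_*$ is a lower semicontinuous extended seminorm.

Also, $s\mapsto v(sh)$ is nondecreasing on $(0,\infty)$. Indeed, for $0<a<1$, the vector $X$ is distributed as $aX_1$ plus an independent vector, so $v(ah)\le v(h)$.

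### Step 1. If $\mu_h$ is not singular to $\mu$, then $v(sh)\to0$ as $s\to0$.

We use Mineka's splitting [13]. The measure $m=\mu\wedge\mu_{-h}$ has mass $\eta>0$, and $\mu\ge\frac12(m+m*\delta_h)$. So a sum of $n$ independent copies of $X$ can be written as $Y+Bh$, where, given $(Y,J)$, the variable $B$ has law $\mathrm{Bin}(J,\frac12)$, and $J$ has law $\mathrm{Bin}(n,\eta)$.

The total variation distance between $\mathrm{Bin}(j,\frac12)$ and its unit shift equals its largest atom, which is at most $(j+1)^{-1/2}$. By stability,
$$v(n^{-\gamma}h)\le\mathbb E(J+1)^{-1/2}\longrightarrow0.$$
Monotonicity completes the step.

### Step 2. If $v(sh)\to0$ as $s\to0$, then $|h|_*<\infty$.

This is contained in [5]; here is a short proof. Let $w(s)=2v(sh)$, the variation norm of $\mu*(\delta_{sh}-\delta_0)$. We use the identity
$$2(\delta_{sh}-\delta_0)=(\delta_{2sh}-\delta_0)-(\delta_{sh}-\delta_0)^{*2}.$$
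Up to translation, $\mu$ is the convolution square of $\mathrm{Law}(2^{-\gamma}X)$. So, with $k=\lceil2^\gamma\rceil$,
$$2w(s)\le w(2s)+w(2^\gamma s)^2\le w(2s)\big(1+k^2w(2s)\big).$$
Choose $s_0>0$ with $k^2w(s_0)\le1/2$, and put $w_j=w(2^{-j}s_0)$. The inequality first gives $w_j\le(3/4)^jw_0$. Applying it again,
$$2^jw_j\le w_0\prod_{i\ge0}\Big(1+\tfrac12(3/4)^i\Big)\le e^2w_0.$$
Since $w$ is monotone and bounded, $\sup_sw(s)/s<\infty$.

### Step 3. Identification of $H$.

Let $\mathsf p$ be a continuous seminorm on $E$, and choose $R>0$ with $\mu(\mathsf p\le R)\ge3/4$. If $\mathsf p(sh)=3R$, then $\mu_{sh}(\mathsf p\le R)\le1/4$, so $v(sh)\ge1/2$. Therefore $\mathsf p(h)\le6R|h|_*$. Together with lower semicontinuity, this shows that $\{h:|h|_*<\infty\}$ is a Banach space continuously embedded in $E$.

Give $E$ its Borel $\sigma$-field and the geodesic extended metric $d(x,y)=|x-y|_*$. Let $P(x,\cdot)=\mu_x$. By stability, $P=Q_n^n$, where $Q_n(x,\cdot)=\mathrm{Law}(x+n^{-\gamma}X+c_n)$ for some $c_n\in E$. The kernel $Q_n$ satisfies Lemma 2 with $\lambda=1$ and $G=n^\gamma$. By the remark at the end of Section 3, the conclusions of Theorem A hold for $P$ with $\Lambda=e^2$.

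Suppose $|h|_*<\infty$. Theorem A(2) gives
$$\Big|\int\partial_hf\,d\mu\Big|\le C_\alpha q^\gamma|h|_*\|f\|_{L^p(\mu)}\qquad(f\in\mathcal C).$$
The class $\mathcal C$ is dense in $L^p(\mu)$. Hence $\beta_h$ exists, and $\|\beta_h\|_{L^q(\mu)}\le C_\alpha q^\gamma|h|_*$.

Conversely, let $h\in H$, and let $f\in\mathcal C$ with $0\le f\le1$. Then
$$|\mu_{sh}f-\mu f|=\Big|\int_0^s\!\!\int f(x+\tau h)\beta_h(x)\,\mu(dx)\,d\tau\Big|\le s\|h\|_H.$$
Therefore $H=\{h:|h|_*<\infty\}$, and
$$|h|_*\le\|h\|_H\le C_\alpha|h|_*.$$
Since $h\mapsto\beta_h$ is linear, $H$ is a Hilbert space. Steps 1 and 2 show that $\mu_h\perp\mu$ for $h\notin H$. This proves part 1.

Theorem A(1) gives $D_\alpha(\mu_h,\mu)\le e^2\|h\|_H$. With Proposition 1, this proves part 2.

### Step 4. A translate that is neither equivalent nor singular.

Let $\alpha<1$, and let $Z^1,Z^2$ be independent standard symmetric $\alpha$-stable Lévy processes on $\mathbb R$. Put $W=Z^1+Z^2$ and $\xi=Z^1_1-Z^2_1$. The law $\mu$ of
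$$\big(\xi,(W_t)_{t\in\mathbb Q\cap[0,1]}\big)$$
is symmetric $\alpha$-stable on a countable product of lines. Let $h=(1,0)$.

Let $\Delta_j$ be the jumps of $W$ on $[0,1]$. Given $W$, we have $\xi=\sum_j\epsilon_j\Delta_j$ with independent fair signs $\epsilon_j$. The conditional characteristic function $\phi_W$ of $\xi$ therefore satisfies
$$\mathbb E|\phi_W(\lambda)|^2=\mathbb E\prod_j\cos^2(\lambda\Delta_j)=e^{-c|\lambda|^\alpha}$$
for some $c>0$. This is integrable in $\lambda$, so the conditional law of $\xi$ almost surely has a density. Continuity of translation in $L^1(\mathbb R)$ and dominated convergence give $v(sh)\to0$. Thus $\mu_{sh}$ is not singular to $\mu$ for small $s$.

On the other hand, $|\xi|\le V:=\sum_j|\Delta_j|$ almost surely, and $V$ is a function of $W$. It is a positive $\alpha$-stable variable, so $\mathbb P(V<|s|/2)>0$ for every $s\ne0$. On that event $|\xi+s|>V$. Hence $\mu_{sh}$ is not absolutely continuous with respect to $\mu$. This proves part 3.

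### Step 5. Failure of the Feldman–Hájek dichotomy.

Let $\alpha<2$. Let $A_1,A_2$ be i.i.d. positive $(\alpha/2)$-stable variables, and let $G,G'$ be standard Gaussian sequences, all independent. The vectors
$$X=\big(\sqrt{A_1}\,G,\ \sqrt{A_2}\,G'\big),\qquad X'=\big(\sqrt{A_1}\,G,\ \sqrt{A_1+A_2}\,G'\big)$$
are symmetric $\alpha$-stable. Indeed, their characteristic exponents at $(a,b)$ are $c(|a|^\alpha+|b|^\alpha)$ and $c\big((|a|^2+|b|^2)^{\alpha/2}+|b|^\alpha\big)$.

The pair $(A_1,A_2)$ has a strictly positive density on $(0,\infty)^2$, and $(A_1,A_1+A_2)$ has a density. So $\mathrm{Law}\,X'\ll\mathrm{Law}\,X$. However, by the law of large numbers, the set
$$\Big\{(x,y):\ \lim_n\frac1n\sum_{i\le n}(x_i^2-y_i^2)>0\Big\}$$
has probability $1/2$ for $X$ and probability $0$ for $X'$. This proves part 4. ∎

## 6. Sharpness

**The log-Harnack threshold.** For $\alpha<1$, the $\alpha$-stable subordinator satisfies (C) and (G). Its transition law from $x$ has support $[x,\infty)$, so transition laws from different points are not equivalent. Hence Theorem A(3) cannot hold with any finite $\Psi_1$.

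**The power threshold and the exponents.** Let $\alpha<2$. Let $\mu$ be the law of $\sqrt A\,G$ on $\mathbb R^{\mathbb N}$, where $G$ is a standard Gaussian sequence and $A$ is independent of $G$ with $\mathbb Ee^{-uA}=e^{-u^{\alpha/2}}$. The associated convolution semigroup satisfies (C) and (G) for the $\ell^2$ distance.

The variable $A$ can be recovered from $\sqrt A\,G$. So the Gaussian Cameron–Martin formula gives, for $h\in\ell^2$,
$$\beta_h=-A^{-1/2}\sum_ih_iG_i,\qquad\int\Big(\frac{d\mu_h}{d\mu}\Big)^qd\mu=\mathbb E\exp\frac{q(q-1)|h|^2}{2A}.$$
We use two classical facts about positive stable laws [15]:
$$\mathbb EA^{-k}=\frac{\Gamma(1+2k/\alpha)}{\Gamma(1+k)},\qquad-\log\mathbb P(A<\varepsilon)\asymp\varepsilon^{-\alpha/(2-\alpha)}\quad(\varepsilon\to0).$$

The first gives $\|\beta_h\|_{L^q}\asymp q^{1/\alpha}|h|$. So the growth in $q$ in Theorems A(2) and C(1) is optimal.

The second gives $R_q(\mu_h|\mu)\asymp q^{1/(\alpha-1)}|h|^{\alpha/(\alpha-1)}$ when $\alpha>1$, $q\ge2$ and $q|h|$ is large. This matches $\Psi_q$. When $\alpha=1$, it gives $R_q(\mu_h|\mu)=\infty$ for large $|h|$, so the condition $\alpha>1$ in Theorem A(4) is necessary.
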